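# A short proof that planar self-affine measures do not resonate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pyörälä proved that two dominated, irreducible, strongly separated planar self-affine measures satisfy $\dim(\mu*\nu)=\min\{2,\dim\mu+\dim\nu\}$ unless their eigenvalues are arithmetically related. We give a short proof of a stronger statement: the equality always holds, domination can be weakened to hyperbolicity and total irreducibility, and exponential separation suffices.

## 1. Results

Let $\Phi=\{\varphi_i\}$ and $\Psi=\{\psi_j\}$ be finite systems of invertible affine contractions of $\mathbb R^2$, with linear parts $A_i$ and $B_j$. Let $\mu=\sum p_i\,\varphi_i\mu$ and $\nu=\sum q_j\,\psi_j\nu$ be self-affine measures with positive weights. We write $\dim$ for the lower Hausdorff dimension of a measure. The system $\Phi$ is

- *irreducible* if the $A_i$ fix no common line, and *totally irreducible* if they preserve no nonempty finite set of lines;
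- *hyperbolic* if some product of the $A_i$ has eigenvalues of distinct moduli;
- *dominated* if there is a nonempty finite union of closed arcs $\mathcal C\subsetneq\mathbb{RP}^1$ that every $A_i$ maps into the interior of $\mathcal C$;
- *exponentially separated* if, for some $\rho>0$, distinct words of each length $n$ give maps at distance at least $\rho^n$.

The best previous result that I know of is the following.

**Theorem (Pyörälä [P1, Theorem 1.1]).** *Let $\Phi,\Psi$ be irreducible, dominated and strongly separated, and let $\dim\mu\ge\dim\nu$. If $\dim(\mu*\nu)<\min\{2,\dim\mu+\dim\nu\}$, then $\dim\mu>1>\dim\nu$ and the set $\{\log|\lambda_1(A_i)|\}_i\cup\{\log|\lambda_2(B_j)|\}_j$ is arithmetic. Here $\lambda_1,\lambda_2$ are the eigenvalues, ordered by increasing modulus.*

For totally irreducible, hyperbolic, exponentially separated systems, he also proved $\dim(\mu*\nu)\ge\min\{1,\dim\mu\}+\min\{1,\dim\nu\}$ [P1, Theorem 1.2]. These results extend work on the line by Peres–Shmerkin [PS] and Hochman–Shmerkin [HS]. Later papers treat self-conformal measures [P2], convolutions on the line [ARW] and projections [ARW, BKK]. I know of no other proof of Pyörälä's theorem.

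**Theorem 1.** *If $\Phi$ and $\Psi$ are totally irreducible, hyperbolic and exponentially separated, then*
$$\dim(\mu*\nu)=\min\{2,\dim\mu+\dim\nu\}.$$

**Theorem 1 contains Pyörälä's theorem.** Strong separation implies exponential separation [BHR, §1]. Under domination, a power of each $A_i$ maps some arc into its own interior. By Perron's theorem, $A_i$ then has eigenvalues of distinct moduli. A line with finite orbit under such a matrix is fixed by it, so irreducibility implies total irreducibility. Thus Theorem 1 applies and gives equality, whether or not the eigenvalues are arithmetically related.

### What is simpler

Near a typical point, $\mu$ looks like a bundle of parallel segments. Along the segments one sees a projection of $\mu$, and convolution cannot destroy its dimension. Across them one sees a slice of $\mu$, which gets convolved with a projection of $\nu$. Marstrand's theorem handles this one-dimensional convolution if the relative scale is well distributed. This picture is Pyörälä's, and this use of Marstrand's theorem goes back to [PS, HS]. We make two changes.

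1. **We never describe the magnifications of $\mu$.** Only lower bounds on information are needed, and conditioning lowers information. So we condition until the law is *exactly* a slice or *exactly* a cylinder measure. This removes the fibre structure theorem, which is the main technical result of [P1], together with its use of fractal distributions and Bourgain's ergodic theorem.
2. **The matrices $B_j$ randomise the relative scale on their own.** A renewal lemma, proved in full in §4, replaces the suspension flows, their spectral theory and the regularity theory of their eigenfunctions.

There is no division into cases. One estimate on the line (Proposition 5), applied twice, gives the theorem. Apart from textbook facts, we use only the results listed in §2, all of which are also inputs to [P1].

## 2. Notation and quoted results

From now on $\Phi$ and $\Psi$ are totally irreducible and hyperbolic. No separation is assumed unless stated.

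Logarithms are to base 2, and linear functionals are row vectors. After a common rescaling, $\mu$ and $\nu$ are supported in the unit disc. Fix $c\in(0,1)$ such that the singular values of all $A_i,B_j$ lie in $[c,2^{-c}]$. The letter $C$ denotes constants depending only on $c$. In almost sure statements, the constant in $O(\cdot)$ may be random.

Let $\alpha,\beta$ be independent i.i.d. sequences of letters with laws $p,q$. Write $\alpha|t$ for the first $t$ letters of $\alpha$, and put
$$\mathbf A_t=A_{\alpha_1}\cdots A_{\alpha_t},\qquad X_t=\lim_{u\to\infty}\varphi_{\alpha_{t+1}}\circ\dots\circ\varphi_{\alpha_u}(0),\qquad X=X_0 .$$
Then $X=\varphi_{\alpha|t}(0)+\mathbf A_tX_t$, where $X_t$ has law $\mu$ and is independent of $\alpha|t$. Define $\mathbf B_t,Y_t,Y$ in the same way from $\beta$. For a line $V\in\mathbb{RP}^1$, choose measurably a unit vector $e_V\in V$ and a unit functional $\xi_V$ with kernel $V$.

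The facts below are stated for $\mu$ and hold equally for $\nu$. The first three are Furstenberg's classical theory; see [BL, Chapters II–III] and, for ergodicity, [BQ].

**(F1)** There is a unit vector $z_\alpha$, whose direction has a non-atomic law, such that almost surely every limit point of $\mathbf A_t/\|\mathbf A_t\|$ has range $\mathbb Rz_\alpha$. Consequently, almost surely,
$$|\xi\mathbf A_t|/\|\mathbf A_t\|\to|\xi z_\alpha|\quad\text{uniformly for $\xi$ in bounded sets.}\tag{1}$$
For each fixed $\xi\ne0$ the limit is almost surely positive.

**(F2)** For some $\delta>0$, the ratio of the smaller to the larger singular value of $\mathbf A_t$ is almost surely $O(2^{-\delta t})$.

**(F3)** There is a unique probability measure $\eta_\mu=\sum p_iA_i^{-1}\eta_\mu$ on $\mathbb{RP}^1$. It is non-atomic, and $\eta_\mu\times p^{\mathbb N}$ is invariant and ergodic under $(V,\alpha)\mapsto(A_{\alpha_1}^{-1}V,\alpha_2\alpha_3\cdots)$.

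**(LY)** *The Ledrappier–Young formula* ([BK]; see also [HR, Theorem 1.2]). The measure $\mu$ is exact dimensional. There are constants with $a(\mu)+s(\mu)=\dim\mu$ such that, for $\eta_\mu$-a.e. $V$, the projection $\xi_V\mu$ has dimension $a(\mu)$, and almost every conditional measure of $\mu$ on lines parallel to $V$ has dimension $s(\mu)$.

**(BHR)** [BHR, Theorem 1.3]. Under exponential separation, $a(\mu)=\min\{1,\dim\mu\}$.

**(M)** *Marstrand's theorem for measures* [HT], applied to a product. For compactly supported probability measures $\sigma,\theta$ on $\mathbb R$ and Lebesgue-a.e. $\lambda\in\mathbb R$, the image of $\sigma\times\theta$ under $(x,y)\mapsto x+\lambda y$ has dimension at least $\min\{1,\dim\sigma+\dim\theta\}$.

Put $a=a(\mu)$, $s=s(\mu)$ and $b=a(\nu)$. We will prove the following, without using (BHR).

**Theorem 2.** *With no separation assumption, $\dim(\mu*\nu)\ge a+\min\{1,s+b\}$.*

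*Proof of Theorem 1 from Theorem 2.* The upper bound holds because $\mu*\nu$ is a Lipschitz image of $\mu\times\nu$, which has exact dimension $\dim\mu+\dim\nu$.

For the lower bound, assume $\dim\mu\ge\dim\nu$. Theorem 2 gives $\min\{1+a,\dim\mu+b\}$. By (BHR), this equals $\dim\mu+\dim\nu$ if $\dim\mu\le1$. If $\dim\mu>1$, it equals $\min\{2,\dim\mu+\min\{1,\dim\nu\}\}=\min\{2,\dim\mu+\dim\nu\}$. ∎

## 3. Information

For a discrete random variable $U$ and a $\sigma$-algebra $\mathcal F$, let $I(U\mid\mathcal F)$ be $-\log\mathbb P(U=u\mid\mathcal F)$ evaluated at $u=U$. It is nonnegative and satisfies the chain rule
$$I(U,U'\mid\mathcal F)=I(U\mid\mathcal F)+I(U'\mid U,\mathcal F).$$
For $\mathcal F$-measurable weights $w(u)\ge0$, summing over the values of $U$ gives
$$\mathbb E\big[w(U)\,2^{I(U\mid\mathcal F)}\,\big|\,\mathcal F\big]\le\sum_u w(u).\tag{2}$$

Write $[x]_k=\lfloor2^kx\rfloor$, coordinatewise. We divide the scales into **blocks**
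$$[n,N]=[\,l^3,(l+1)^3\,],\qquad l=2,3,\dots$$
Many objects below depend on the block, and we usually suppress the index $l$. We use three conventions for such sequences.

- $Q\lesssim Q'$ means $Q_l\le Q'_l+O(\log l)$ almost surely. By Markov's inequality and Borel–Cantelli, this holds whenever $\sup_l\mathbb E\,2^{Q_l-Q_l'}<\infty$.
- $\operatorname{rate}Q=\liminf_{J\to\infty}J^{-3}\sum_{l<J}Q_l$. On nonnegative sequences the rate is superadditive, and it is monotone under $\lesssim$.
- $\mathcal F$ *locates* $U$ if there are $\mathcal F_l$-measurable points $u_l$ with $\sup_l|U_l-u_l|<\infty$ almost surely.

The next lemma is a pointwise form of "conditioning lowers entropy". The argument is Barron's [Ba].

**Lemma 3.** *Let $T,U,U'$ take values in fixed lattices $\mathbb Z^d$. Suppose that $\mathcal E\subset\mathcal F$, that $\mathcal F$ locates $T$, and that $(U,\mathcal F)$ locates $U'$. Then*
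$$I(U\mid T,\mathcal E)\gtrsim I(U'\mid\mathcal F).$$

*Proof.* We first note two special cases. Taking $w(u)=\mathbb P(U=u\mid\mathcal E)$ in (2) shows that $I(U\mid\mathcal F)\lesssim I(U\mid\mathcal E)$ whenever $\mathcal E\subset\mathcal F$. Taking $w(u)=(1+|u-u_l|)^{-d-1}$ shows that $I(U\mid\mathcal F)\lesssim0$ whenever $\mathcal F$ locates $U$. Hence, by the chain rule,
$$I(U'\mid\mathcal F)\le I(T\mid\mathcal F)+I(U\mid T,\mathcal F)+I(U'\mid U,T,\mathcal F)\lesssim I(U\mid T,\mathcal E).\qquad∎$$

## 4. The scale is random

For an even, continuous, compactly supported function $f\ge0$ on the nonzero functionals, put
$$Gf(\xi)=\mathbb E\sum_{t\ge0}f(\xi\mathbf B_t),\qquad\langle f\rangle=\int\!\!\int_0^\infty f(\lambda\xi_V)\,\frac{d\lambda}{\lambda}\,d\eta_\nu(V).$$

**Lemma 4.** *Let $\mathcal K$ be a bounded equicontinuous family of such functions, supported in a common compact annulus, and let $\varepsilon>0$. If $|\xi|$ is large enough, then $Gf(\xi)\le C\langle f\rangle+\varepsilon$ for all $f\in\mathcal K$.*

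This is a weak form of the renewal theorem of Kesten [K] and Guivarc'h–Le Page [GL]. Li and Sahlsten [LS] used such theorems for the Fourier decay of self-affine measures. We give a direct proof by the classical Choquet–Deny method.

*Proof.* Each step of the walk $\xi\mathbf B_t$ multiplies the norm by a factor in $[c,2^{-c}]$. So the sum defining $Gf$ has a bounded number of nonzero terms. Thus $Gf$ and $\langle f\rangle$ are Lipschitz in $f$ for the supremum norm, and by Arzelà–Ascoli it suffices to treat a single $f$.

**Step 1: a harmonic limit.** Fix $\xi\neq0$. By (1), $\inf_t|\xi\mathbf B_t|/\|\mathbf B_t\|>0$ almost surely. Hence $\sup_t|\xi'\mathbf B_t-\xi\mathbf B_t|/|\xi\mathbf B_t|\to0$ as $\xi'\to\xi$. By bounded convergence, the dilates $Gf(\lambda\,\cdot)$, $\lambda>0$, are equicontinuous at $\xi$. By compactness of the unit circle,
$$|Gf(\xi)-Gf(\xi')|\le\omega\big(|\xi-\xi'|/|\xi|\big)\tag{3}$$
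for all $\xi,\xi'\ne0$, where $\omega$ is continuous and $\omega(0)=0$.

Choose $\lambda_k\to\infty$ such that $Gf(\lambda_k\,\cdot)$ converges locally uniformly. The limit $h$ is bounded and even, and satisfies (3). Since $Gf(\xi)=f(\xi)+\sum q_jGf(\xi B_j)$, we have $h(\xi)=\sum q_jh(\xi B_j)$.

**Step 2: $h$ is constant.** Fix $\xi\ne0$. For $\lambda>0$, the bounded martingale $M_t=h(\lambda\xi\mathbf B_t)$ converges to a random limit $g(\lambda)$ with mean $h(\lambda\xi)$. For a word $v$ of length $d$ and probability $q_v$,
$$q_v\sum_t\mathbb E\big(h(\lambda\xi\mathbf B_tB_v)-M_t\big)^2\le\sum_t\mathbb E(M_{t+d}-M_t)^2=\sum_t\big(\mathbb EM_{t+d}^2-\mathbb EM_t^2\big)<\infty .$$
So almost surely $h(\lambda\xi\mathbf B_tB_v)\to g(\lambda)$ for all words $v$ and all rational $\lambda>0$. By (3) this extends to all $\lambda>0$, and $g$ is continuous.

Fix such an outcome, and let $\zeta$ be a limit point of $\xi\mathbf B_t/|\xi\mathbf B_t|$. By irreducibility, some $\zeta B_j$ is not parallel to $\zeta$. Apply (3) for $h$ to the points $\lambda\xi\mathbf B_tB_jB_v$ and $\lambda\theta\,\xi\mathbf B_tB_v$, and pass to the limit. For all words $v$ and all $\theta\ne0$ we get
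$$|g(\lambda)-g(|\theta|\lambda)|\le\omega\left(\frac{|(\zeta B_j-\theta\zeta)B_v|}{|\zeta B_jB_v|}\right).$$

Let $v$ run through the prefixes of an independent copy $\beta'$ of $\beta$, and take $\theta=\zeta B_jz_{\beta'}/\zeta z_{\beta'}$. By (1) the right side tends to $0$, so $|\theta|$ is a multiplicative period of $g$. Now $\theta$ is an injective function of the direction of $z_{\beta'}$, so its law is non-atomic. The periods of $g$ therefore form an uncountable closed subgroup of $(0,\infty)$, and $g$ is constant. Taking expectations gives $h(\lambda\xi)=h(\xi)$.

So $h$ is a continuous function of the direction alone. For any $\xi,\xi'\neq0$, the angle between the lines spanned by $\xi\mathbf B_t$ and $\xi'\mathbf B_t$ tends to $0$ almost surely, by (F1). Hence $h(\xi)-h(\xi')=\mathbb E[h(\xi\mathbf B_t)-h(\xi'\mathbf B_t)]\to0$, and $h$ is a constant $h_0$.

**Step 3: the constant.** For large $k$, a walk started in $\{|\xi|\ge\lambda_k\}$ enters the annulus $\{c\lambda_k\le|\xi|\le\lambda_k\}$ before it meets the support of $f$. So $Gf(\xi)$ is an average of values of $Gf$ on that annulus. Therefore $Gf(\xi)\to h_0$ as $|\xi|\to\infty$, and
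$$h_0=\lim_{T\to\infty}\frac1T\int\!\!\int_1^{e^T}Gf(\lambda\xi_V)\,\frac{d\lambda}\lambda\,d\eta_\nu(V).$$
Only the terms $t\le CT+O(1)$ of $Gf$ contribute to this integral. Each contributes at most $\langle f\rangle$, because $\ker(\xi_V\mathbf B_t)=\mathbf B_t^{-1}V$ has law $\eta_\nu$. Thus $h_0\le C\langle f\rangle$. ∎

## 5. A slice plus a projection

Let $V$ have law $\eta_\mu$ and be independent of $(\alpha,\beta)$. Let $S=\langle X,e_V\rangle$ be the position of $X$ on the line $X+V$. Let $\sigma^{X+V}$ be the conditional law of $S$ given that line, which also determines $V$. Put
$$V_t=\mathbf A_t^{-1}V,\qquad S_t=\langle X_t,e_{V_t}\rangle,\qquad\sigma_t=\sigma^{X_t+V_t},$$
and define $\kappa_t\in\mathbb R$ by $\mathbf A_te_{V_t}=\kappa_te_V$. By (F3) and (LY), $(\sigma_t)$ is a stationary ergodic sequence of measures of dimension $s$.

Given $\alpha|t$, the lines $X+V$ and $X_t+V_t$ determine each other. Also, $X_t$ is independent of $(V,\alpha|t)$. Hence:
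$$\text{given $X+V$ and $\alpha|t$, the number $S-\kappa_tS_t$ is known and $S_t$ has law $\sigma_t$.}\tag{4}$$

Let $t_k=\min\{t:|\kappa_t|\le2^{-k}\}$, and let $\mathcal G_k$ be generated by $X+V$ and $\alpha|t_k$. The event $\{t_k=t\}$ depends only on $(V,\alpha|t)$, so (4) also holds at $t=t_k$. By the choice of $c$,
$$c2^{-k}\le|\kappa_{t_k}|\le2^{-k},\qquad ck\le t_k\le Ck,\qquad k\mapsto t_k\text{ is at most $C$-to-one.}\tag{5}$$

**Proposition 5.** *For each block $[n,N]$, let $\xi$ be a $\mathcal G_n$-measurable functional with $|\xi|\ge1$, and put $W=S+\xi Y$. For $n\le k\le N$, let $\tau_k=\min\{t:|\xi\mathbf B_t|\le2^{-k}\}$, and let $\mathcal F_k$ be generated by $\mathcal G_k$ and $\beta|\tau_k$. Then, almost surely,*
$$\operatorname{rate}I([W]_N\mid\mathcal F_n)\ge\min\{1,s+b\}.$$

*Proof.* We may assume $s+b>0$. Fix $0<\gamma<\min\{1,s+b\}$ and a small $\varepsilon>0$. An integer $m\ge1/\varepsilon$ will be chosen in Step 2.

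By (4) we can write $W=w_k+\kappa_{t_k}x_k$, where $w_k$ is $\mathcal F_k$-measurable and
$$x_k=S_{t_k}+\zeta_kY_{\tau_k},\qquad\zeta_k=\xi\mathbf B_{\tau_k}/\kappa_{t_k},\qquad c\le|\zeta_k|\le1/c .$$
The sequence $\beta$ is independent of $(V,\alpha)$, and $\tau_k$ is a stopping time for it once $\mathcal G_n$ is given. So the law of $x_k$ given $\mathcal F_k$ is exactly
$$\theta_k=\sigma_{t_k}*\zeta_k\nu .$$
Since $|W-w_k|\le2\cdot2^{-k}$, the $\mathcal F_k$-measurable integer $D_k=[w_k]_k$ satisfies $|D_k-2^kW|\le3$. For $n\le k\le N-m$, put $I_k=I(D_{k+m}\mid\mathcal F_k)$.

**Step 1: adding up the scales.** This is a pointwise version of the local entropy averages of [HS]. If $[W]_N=u$, then $D_k$ lies in the set $\mathcal N_k(u)$ of integers within distance $4$ of $2^{k-N}u$. This set has fewer than $2^4$ elements. Let $R$ be a residue class modulo $m$ in $[n,N-m]$. Then
$$2^{\sum_{k\in R}(I_k-4)-I([W]_N\mid\mathcal F_n)}\le\sum_u\mathbb P([W]_N=u\mid\mathcal F_n)\prod_{k\in R}2^{I_k-4}\,\mathbf 1\{D_{k+m}\in\mathcal N_{k+m}(u)\},$$
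because the left side is the term $u=[W]_N$ of the sum.

The $k$th factor is $\mathcal F_{k+m}$-measurable, and by (2) its mean given $\mathcal F_k$ is at most $1$. So the right side has mean at most $1$. Adding the resulting inequalities for the $m$ residue classes gives
$$m\,I([W]_N\mid\mathcal F_n)\gtrsim\sum_{k=n}^{N-m}(I_k-4).\tag{6}$$

Put $r=6\cdot2^{-m}/c$, and call $k$ *bad* if $2^{-I_k}\ge r^\gamma$. It remains to show that few scales are bad.

**Step 2: Marstrand's theorem.** Given $\mathcal F_k$, the value of $D_{k+m}$ confines $x_k$ to an interval of length at most $r$. Hence $2^{-I_k}\le\theta_k([x_k-r,x_k+r])$. It follows that $\mathbb P(k\text{ bad}\mid\mathcal F_k)\le\Delta(\theta_k)$, where
$$\Delta(\theta)=\int\min\Big\{1,\ r^{-\gamma}\int\big(2-|x-y|/r\big)_+\,d\theta(y)\Big\}\,d\theta(x).$$
The inner integral is at most $2\theta([x-2r,x+2r])$. So if $\dim\theta>\gamma$, then $\Delta(\theta)\to0$ as $m\to\infty$, by bounded convergence.

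Fix a continuous compactly supported $\chi:(0,\infty)\to[0,1]$ equal to $1$ on $[c,1/c]$. For a probability measure $\sigma$ on $[-1,1]$, set
$$f_\sigma(\zeta)=\chi(|\zeta|)\,\big(\Delta(\sigma*\zeta\nu)+\Delta(\sigma*(-\zeta)\nu)\big).$$
Then
$$\mathbb P(k\text{ bad}\mid\mathcal F_k)\le f_{\sigma_{t_k}}(\zeta_k).\tag{7}$$

By (LY) and (M), almost surely the measures $\sigma_0*(\pm\lambda\xi_{V'})\nu$ have dimension greater than $\gamma$ for $\eta_\nu$-a.e. $V'$ and a.e. $\lambda>0$. By bounded convergence, $\mathbb E\langle f_{\sigma_0}\rangle\to0$ as $m\to\infty$. Fix $m\ge1/\varepsilon$ with $\mathbb E\langle f_{\sigma_0}\rangle\le\varepsilon$. Birkhoff's theorem and (5) then give, almost surely,
$$\limsup_{K\to\infty}\frac1K\sum_{k\le K}\langle f_{\sigma_{t_k}}\rangle\le C\varepsilon.\tag{8}$$

**Step 3: few scales are bad.** With $m$ fixed, $\Delta(\sigma*\zeta\nu)$ is Lipschitz in $\zeta$, uniformly in $\sigma$. So Lemma 4 provides an integer $L$ such that $Gf_\sigma(\zeta)\le C\langle f_\sigma\rangle+\varepsilon$ for all $\sigma$ and all $|\zeta|\ge c2^L$.

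For $n+L\le k\le N-m$, let $\mathcal F_k'$ be generated by $\mathcal G_k$ and $\beta|\tau_{k-L}$. Thus $\mathcal F_{k-L}\subset\mathcal F'_k\subset\mathcal F_k$. Given $\mathcal F'_k$, the measure $\sigma_{t_k}$ is known, and the letters of $\beta$ after time $\tau_{k-L}$ are still i.i.d. with law $q$. They drive a walk that starts at $\xi\mathbf B_{\tau_{k-L}}/\kappa_{t_k}$, which has norm at least $c2^L$, and passes through $\zeta_k$. So (7) gives
$$P_k:=\mathbb P(k\text{ bad}\mid\mathcal F'_k)\le C\langle f_{\sigma_{t_k}}\rangle+\varepsilon.\tag{9}$$

The variable $\mathbf 1\{k\text{ bad}\}-P_k$ is $\mathcal F_{k+m}$-measurable and has mean zero given $\mathcal F_{k-L}$. Two such variables in one block are therefore orthogonal if their indices differ by at least $L+m$. By Chebyshev's inequality, their sum over the block exceeds $\varepsilon(N-n)$ with probability $O(1/(N-n))=O(l^{-2})$. Almost surely this happens in only finitely many blocks.

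The omitted scales at the ends of the blocks have density zero. So by (8) and (9), every $k$ outside a set of upper density at most $C\varepsilon$ satisfies $I_k\ge\gamma\log(1/r)\ge\gamma m-C$. Now (6) yields
$$\operatorname{rate}I([W]_N\mid\mathcal F_n)\ge\gamma-C\varepsilon-C/m .$$
Since $m\ge1/\varepsilon$, letting $\varepsilon\to0$ and $\gamma\to\min\{1,s+b\}$ along sequences completes the proof. ∎

We also need a special case. Let $\pi=(1,0)$ and $u_n=\min\{t:|\pi\mathbf A_t|\le2^{-n}\}$. The point mass $\delta_0$ is a self-affine measure for the system $\{x\mapsto A_ix\}$, and for it $S=0$ and $s=0$. Apply Proposition 5 to the pair $(\delta_0,\mu)$ in place of $(\mu,\nu)$, with $\xi=\pi$. Conditioning on independent variables does not change information, so we obtain
$$\operatorname{rate}I\big([\pi X]_N\,\big|\,\alpha|u_n\big)\ge a\quad\text{almost surely.}\tag{10}$$

## 6. Proof of Theorem 2

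**The functional across the segments.** Let $\pi_k$ be a unit functional minimising $|\pi_k\mathbf A_k|$, chosen as a function of $\alpha|k$. Let $\rho_k=|\pi_k\mathbf A_k|/\|\mathbf A_k\|$, which is $O(2^{-\delta k})$ by (F2). The singular value decomposition shows that every unit functional $\zeta$ satisfies
$$\sin\angle(\zeta,\pi_t)\le|\zeta\mathbf A_t|/\|\mathbf A_t\|\le\sin\angle(\zeta,\pi_t)+\rho_t ,$$
where angles are between lines. The left inequality gives $\sin\angle(\pi_k,\pi_{k+1})\le\rho_k/c$. Hence the directions of the $\pi_k$ converge at rate $O(2^{-\delta k})$. The right inequality then gives, almost surely,
$$|\pi_k\mathbf A_t|=O(2^{-\delta k})\,\|\mathbf A_t\|\quad\text{uniformly in }t\ge k.\tag{11}$$

For the block $[n,N]$, take
$$\xi=\pi_k/(\pi_ke_V),\qquad k=\lfloor cn\rfloor .$$
Since $V$ has a non-atomic law and is independent of $\alpha$, almost surely these functionals are well defined and converge as $l\to\infty$. The limit is nonzero and independent of $\beta$. Also $\xi e_V=1$, so $|\xi|\ge1$.

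Let $\mathcal H$ be generated by $V$, $Y$ and $\alpha|u_n$. Since $t_n,u_n\ge cn$, the functional $\xi$ is measurable for both $\mathcal G_n$ and $\mathcal H$. Let $W$, $\tau_n$ and $\mathcal F_n$ be as in Proposition 5 for this $\xi$.

**Splitting the information.** Put $Z=X+Y$, which has law $\mu*\nu$, and $U=[\xi Z]_N$. The pair $([Z]_N,\xi)$ locates $U$. So Lemma 3 and the chain rule give
$$\begin{aligned}I([Z]_N\mid[Z]_n)&\gtrsim I(U,[Z]_N\mid[Z]_n,\xi)\\&=I(U\mid[Z]_n,\xi)+I([Z]_N\mid U,[Z]_n,\xi).\end{aligned}\tag{12}$$

**The first term.** By (4), $\mathcal F_n$ determines $X$ to within $2^{-n}$. It determines $Y$ to within $\|\mathbf B_{\tau_n}\|$. This norm is $O(2^{-n})$ by (1), because $\xi$ converges to a nonzero limit independent of $\beta$. So $\mathcal F_n$ locates $[Z]_n$.

Moreover, $\xi Z-W=\xi(X-Se_V)$ is $\mathcal F_n$-measurable, so $(U,\mathcal F_n)$ locates $[W]_N$. By Lemma 3,
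$$I(U\mid[Z]_n,\xi)\gtrsim I([W]_N\mid\mathcal F_n).$$
By Proposition 5, this has rate at least $\min\{1,s+b\}$.

**The second term.** The variable $Z-\mathbf A_{u_n}X_{u_n}$ is $\mathcal H$-measurable. By (1), $\|\mathbf A_{u_n}\|=O(2^{-n})$. By (11) and $N-n=o(n)$,
$$|\xi\mathbf A_{u_n}|=O(2^{-\delta cn-n})=O(2^{-N}).$$
So $\mathcal H$ locates $(U,[Z]_n)$. Since $X=Z-Y$, the pair $([Z]_N,\mathcal H)$ locates $[\pi X]_N$. By Lemma 3 and the independence of $(V,Y)$ from $\alpha$,
$$I([Z]_N\mid U,[Z]_n,\xi)\gtrsim I([\pi X]_N\mid\mathcal H)=I\big([\pi X]_N\,\big|\,\alpha|u_n\big).$$
By (10), this has rate at least $a$.

**Conclusion.** The left side of (12) equals $I([Z]_N)-I([Z]_n)$, so its sum over the blocks telescopes. Since $I([Z]_k)$ is nondecreasing in $k$ and $N/n\to1$, we get
$$\liminf_{k\to\infty}\frac{I([Z]_k)}k\ge a+\min\{1,s+b\}\quad\text{almost surely.}$$
Here $2^{-I([Z]_k)}$ is the $\mu*\nu$-measure of the dyadic square of side $2^{-k}$ containing $Z$. The mass distribution principle gives $\dim(\mu*\nu)\ge a+\min\{1,s+b\}$. ∎
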